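# Independence of Winning Voter Blocs and Proportional Representation for Truncated Ballots

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider committee elections in which voters may rank only some of the candidates. Graham-Squire, Jones, and McCune (2024) proposed *independence of winning voter blocs* (IWVB): deleting ballots that rank only some of the winners should never unseat any other winner. They left open whether a proportional rule can have this property. We show that it cannot. For every sufficiently large committee size, no rule satisfies both IWVB and proportionality for solid coalitions (PSC), even for the Hare quota and ballots of length at most two. We also locate the conflict. Under PSC, IWVB is the conjunction of two weaker conditions, and each of them is compatible with Droop-PSC and with independence of losing voter blocs. One of the two rules that prove this is based on network flows, is committee monotone, and runs in polynomial time.

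## 1 Introduction

Scottish local councils are elected by the Single Transferable Vote (STV), and voters may rank as few candidates as they like. Most rank very few. In the data studied by Graham-Squire, Jones, and McCune (2024), 14% of the ballots name a single candidate, and 58% name fewer candidates than there are seats.

Such ballots can decide contests on which they express no opinion. Graham-Squire et al. describe a 2022 election in North Ayrshire. If 199 ballots that rank only the Labour candidate are deleted, he is still elected, but a Conservative loses her seat to the Scottish National Party. To exclude effects of this kind, they propose three criteria.

- **Independence of losing voter blocs (ILVB).** Deleting ballots that rank only losers does not change the committee.
- **Independence of winning voter blocs (IWVB).** Deleting ballots that rank only members of a proper subset $A$ of the winners does not unseat any winner outside $A$.
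- **IWVB\*.** This weakening of IWVB applies only when all members of $A$ keep their seats.

Positional scoring rules satisfy all three criteria, but they are not proportional. The standard test of proportionality for ranked ballots is Dummett's (1984) *proportionality for solid coalitions* (PSC). STV and the Expanding Approvals Rule pass this test, and both fail all three criteria.

There is an evident tension here. Deleting ballots lowers the quota, and a lower quota creates new entitlements. For losing blocs, Aziz et al. (2024) showed that this tension can be resolved. Winning blocs have remained open: Graham-Squire et al. report that they could not find any proportional ranked-choice method that satisfies IWVB. We show that no method satisfying PSC does.

| Axioms required in addition to PSC | Result |
|---|---|
| IWVB | Impossible for all large $k$ (Theorem 4.3) |
| Bullet-IWVB and IWVB\* | Impossible for all large $k$ (Theorem 4.3) |
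| Bullet-IWVB, ILVB, and committee monotonicity | Possible in polynomial time (Theorem 5.4) |
| IWVB\* and ILVB | Possible (Theorem 6.1) |
| IWVB and ILVB, for $k\le 2$ | Possible in polynomial time (Corollary 5.5) |

*Table 1. Overview of the results, where $k$ is the committee size. The negative results hold for the Hare quota and the positive results for the Droop quota.*

**Contributions.** We first show that, under PSC, IWVB splits into two conditions (Corollary 4.2). One is IWVB\*. The other, which we call *Bullet-IWVB*, is the special case in which the deleted ballots all name the same single winner.

Our main result is that the two conditions together are incompatible with PSC (Theorem 4.3). They force a rule to decide locally which candidate represents a coalition. Ramsey's theorem then gives a long chain of coalitions in which all these decisions point the same way. By copying one end of the chain, we force the rule to elect too many candidates. The proof concerns one fixed committee size and assumes neither neutrality nor continuity. The committee size that it needs is very large.

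We then show that each condition can be satisfied by itself. The *Coalition Flow rule* satisfies Droop-PSC, ILVB, Bullet-IWVB, and committee monotonicity (Theorem 5.4). In this rule, a winner may count for several coalitions only if their candidate sets are nested. Dropping that restriction gives a rule that satisfies Droop-PSC, ILVB, and IWVB\* (Theorem 6.1).

## 2 Related Work

**Proportional representation.** PSC is satisfied by STV (Woodall, 1994; Tideman, 1995) and by the Expanding Approvals Rule (Aziz and Lee, 2020). Aziz et al. (2024) introduced the Solid Coalition Refinement rule, which compares solid coalitions by their D'Hondt quotients. Our two rules use the same quotients. Bardal et al. (2025) study a quantitative version of PSC, and the rule in Section 6 lexicographically refines an objective of this kind. Recent work extends PSC to feasibility constraints (Kwacz et al., 2026), to vetoes (Aziz et al., 2026), and to coalitions that are only almost solid (Micha and Kizilkaya, 2026).

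**Voter blocs and monotonicity.** The closest work is that of Graham-Squire et al. (2024). They show that the Chamberlin–Courant rule satisfies ILVB and IWVB\*, but this rule fails both IWVB and PSC. Aziz et al. (2024) prove that Solid Coalition Refinement satisfies PSC and ILVB. It fails even Bullet-IWVB, as Example 3.4 shows. Two related requirements concern other changes to an election. Peters (2024) studies PSC together with candidate monotonicity for lotteries and irresolute rules. Oh and Peters (2026) study the resignation of winners under approval ballots.

**Techniques.** Using Ramsey's theorem to make a local procedure behave uniformly is a standard idea in distributed computing (Naor and Stockmeyer, 1995; see also Linial, 1992). The exchange property in Lemma 5.3 is an instance of the fact that network flows induce valuated matroids (see Murota, 2003). The cut argument in Theorem 5.4 is the flow proof of Dilworth's theorem (see Ford and Fulkerson, 1962). We prove the versions of these two facts that we need.

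## 3 Preliminaries

Let $C=\{c_1,\dots,c_m\}$ be the set of candidates. A *ballot* is a nonempty list of distinct candidates, written from best to worst. A ballot is *over* a set $A\subseteq C$ if every candidate on it belongs to $A$. A *bullet vote* for $c$ is the ballot that lists only $c$.

A *profile* $P$ is a finite nonempty multiset of ballots, and $|P|$ is its size. We write $P+Q$ and $P-Q$ for the sum and difference of multisets. A *rule* $f$ maps each profile $P$ and size $k\le m$ to a committee $f(P,k)\subseteq C$ with $k$ members. As in Graham-Squire et al. (2024), a rule therefore returns a single committee and depends only on the number of ballots of each type. We write $f(P)$ when $k$ is fixed. A rule is *committee monotone* if $f(P,k)\subseteq f(P,k+1)$ for all $P$ and all $k<m$.

### 3.1 Proportionality for Solid Coalitions

A ballot *supports* a nonempty set $S\subseteq C$ if its first $|S|$ entries are the members of $S$ in some order. Let $v_P(S)$, or simply $v(S)$, be the number of ballots in $P$ that support $S$.

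**Definition 3.1 (PSC).** A committee $W$ of size $k$ satisfies *Droop-PSC* for $P$ if
$$|W\cap S|\ge\min(\ell,|S|)$$
for every set $S$ and positive integer $\ell$ with $v(S)>\ell|P|/(k+1)$. It satisfies *Hare-PSC* if the same conclusion holds whenever $v(S)\ge \ell|P|/k$.

A rule satisfies one of these axioms if all its outcomes do. Droop-PSC implies Hare-PSC.

The sets supported by one ballot are nested. Hence, if $\mathcal A$ is an *antichain*, that is, a family in which no set contains another, then
$$\sum_{S\in\mathcal A}v(S)\le |P|. \tag{1}$$

### 3.2 Independence of Voter Blocs

**Definition 3.2 (Graham-Squire et al., 2024).** Consider any profile $P$ and any proper submultiset $B$ of $P$. Let $W=f(P,k)$ and $W'=f(P-B,k)$. The rule $f$ satisfies

- *ILVB* if $W'=W$ whenever all ballots in $B$ are over $C\setminus W$;
- *IWVB* if $W\setminus A\subseteq W'$ whenever $A\subsetneq W$ and all ballots in $B$ are over $A$;
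- *IWVB\** if $W'=W$ whenever $A\subsetneq W$, all ballots in $B$ are over $A$, and $A\subseteq W'$.

**Definition 3.3 (Bullet-IWVB).** A rule satisfies *Bullet-IWVB* if it satisfies the requirement of IWVB for all sets $A$ of size one.

IWVB implies both IWVB\* and Bullet-IWVB.

**Example 3.4.** Let $k=2$, and let $P$ be the profile
$$8\times(a\succ d),\qquad 3\times(d\succ a),\qquad 7\times(b\succ d),\qquad 3\times(d\succ b),\qquad 9\times(c).$$
The sets $\{a,d\}$, $\{b,d\}$, $\{c\}$, $\{a\}$, $\{b\}$, $\{d\}$ have support $11,10,9,8,7,6$. Let $P^+$ arise from $P$ by adding six bullet votes for $d$.

Given the winners $W$ chosen so far, Solid Coalition Refinement takes a set $S\not\subseteq W$ with the largest quotient $v(S)/(|W\cap S|+1)$. It repeats this choice among proper subsets until only one unelected candidate is left. On $P^+$ it elects $d$ and then $c$. On $P$ it elects $a$ and then $b$. So deleting bullet votes for $d$ unseats $c$. The reason is that $d$ represents both $\{a,d\}$ and $\{b,d\}$ in $P^+$, and two candidates replace her in $P$.

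## 4 PSC and Independence of Winning Voter Blocs

Throughout this section, we fix $k\ge2$ and a rule $f$ that satisfies Hare-PSC, Bullet-IWVB, and IWVB\* for this committee size.

Any set $A$ of fewer than $k$ candidates can be forced into the committee by adding bullet votes. Our first lemma describes how the other seats are then filled.

**Lemma 4.1.** *For every profile $P$ and every set $A\subseteq C$ with $|A|<k$, there is a set $g(P,A)\subseteq C\setminus A$ of size $k-|A|$ such that the following hold.*

*(a) The set $g(P,A)$ depends only on $A$ and on the ballots of $P$ that are not over $A$.*

*(b) We have $g(P,A)\subseteq f(P)$. If $A\subseteq f(P)$, then $g(P,A)=f(P)\setminus A$.*

*(c) If $A\subseteq A'$ and $|A'|<k$, then $g(P,A')\subseteq g(P,A)$. If also $A'\setminus A\subseteq g(P,A)$, then $g(P,A')=g(P,A)\setminus A'$.*

*Proof.* Write $bA$ for the multiset with $b$ bullet votes for each member of $A$. If $Q$ is any multiset of ballots and $b>|Q|$, then $|Q+bA|<b(|A|+1)\le bk$. Hare-PSC therefore gives
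$$A\subseteq f(Q+bA)\qquad\text{for all }b>|Q|. \tag{2}$$

Now let $Q$ consist of the ballots of $P$ that are not over $A$, and define
$$g(P,A)=f\big(Q+(|Q|+1)A\big)\setminus A .$$
This set has size $k-|A|$ by (2), and it satisfies (a).

Fix $b>|P|$. The profile $Q+(|Q|+1)A$ arises from $P+bA$ by deleting ballots over $A$. By (2), all of $A$ is elected in both profiles. So IWVB\* gives
$$f(P+bA)=A\cup g(P,A). \tag{3}$$

For (b), start from $P+bA$ and delete the added bullet votes, one candidate at a time. By (2), applied to the candidates whose added votes are still present, each candidate is a winner at the moment when her votes are deleted. By Bullet-IWVB, every member of $g(P,A)$ remains a winner in each step. Hence $g(P,A)\subseteq f(P)$. If $A\subseteq f(P)$, then $f(P)\setminus A$ has the same size as $g(P,A)$, so the two sets are equal.

For (c), use (a), (b), and (3) in turn to get
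$$g(P,A')=g(P+bA,A')\subseteq f(P+bA)=A\cup g(P,A).$$
Since $g(P,A')$ is disjoint from $A'$, it is contained in $g(P,A)\setminus A'$. If $A'\setminus A\subseteq g(P,A)$, both sets have size $k-|A'|$, so they are equal. ∎

**Corollary 4.2.** *A rule that satisfies Hare-PSC satisfies IWVB if and only if it satisfies Bullet-IWVB and IWVB\*.*

*Proof.* Only the "if" direction for $k\ge 2$ needs an argument. Let $A\subsetneq f(P)$, and let $B$ consist of ballots over $A$. Lemma 4.1 gives
$$f(P)\setminus A=g(P,A)=g(P-B,A)\subseteq f(P-B).\qquad ∎$$

For the main theorem, we use the following form of Ramsey's theorem (Ramsey, 1930). For all positive integers $p$, $h$, and $s$, there is an $N$ with this property: whenever the $p$-element subsets of an $N$-element set are colored with $s$ colors, some $h$-element subset has all its $p$-element subsets in the same color.

**Theorem 4.3.** *There are constants $k_0$ and $N$ such that, for all $k\ge k_0$ and $m\ge k+N$, no rule satisfies Hare-PSC, Bullet-IWVB, and IWVB\* for committee size $k$. In particular, no rule satisfies Hare-PSC and IWVB. This holds even if every ballot lists at most two candidates.*

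*Proof.* Choose $r$ such that every 2-coloring of the triples from $\{1,\dots,r\}$ has a monochromatic set of size five. Put
$$\theta=2r+2,\qquad \zeta=2r+1,\qquad t=2\zeta-1 .$$
Choose $N$ such that every coloring of the 4-element subsets of an $N$-element set with $2^{\binom r3}$ colors has a monochromatic set of size $3t+3$. Let $k_0=\theta N+3t+1$.

Suppose that $k\ge k_0$, that $m\ge k+N$, and that $f$ satisfies the three axioms. Fix disjoint sets $V,Z\subseteq C$ with
$$|V|=N,\qquad |Z|=K:=k-3t-1\ge\theta N,$$
and fix a linear order $<$ on $V$. Let $P_0$ consist of $\zeta$ bullet votes for each member of $Z$. Every profile that we construct consists of $P_0$ and some ballots over $V$.

For such a profile $P$ and a set $X\subseteq V$, define
$$s(P,X)=g(P,V\setminus X)\cap X .$$
This is well defined because $|V|<k$. We call the members of $s(P,X)$ *secure in $X$*. Lemma 4.1 yields three facts.

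- **(S1)** The set $s(P,X)$ depends only on $X$ and on the ballots that list a member of $X$.
- **(S2)** We have $s(P,X)\subseteq f(P)$. If $V\setminus X\subseteq f(P)$, then $s(P,X)=f(P)\cap X$.
- **(S3)** If $X'\subseteq X$, then $s(P,X')\subseteq s(P,X)$. If also $X\setminus X'\subseteq s(P,X)$, then $s(P,X')=s(P,X)\cap X'$.

For candidates $u<w$ in $V$ and $x\in\{1,\dots,r\}$, the *link* $L(u,w,x)$ consists of
$$2x\text{ ballots }u\succ w\qquad\text{and}\qquad\theta-2x\text{ ballots }w\succ u .$$
All $\theta$ ballots of the link support $\{u,w\}$, and each of $u,w$ is first on at most $2r$ of them. If $x>x'$, then the number of first preferences for the middle candidate $w$ in $L(u,w,x)+L(w,y,x')$ is
$$\theta-2x+2x'\le 2r=\zeta-1 . \tag{4}$$

*Step 1: A link between two other links has a secure endpoint.* Take $a<b<c<d$ in $V$ and $x>x'>x''$ in $\{1,\dots,r\}$, and let
$$P=P_0+L(a,b,x)+L(b,c,x')+L(c,d,x''). \tag{5}$$
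We claim that $s(P,\{b,c\})\ne\emptyset$.

Add bullet votes until every candidate in $V\setminus\{b,c\}$ has exactly $\theta$ first preferences, and call the result $P'$. By (4), each of $b$ and $c$ has fewer than $\theta$ first preferences. Hence
$$|P'|\le\theta N+\zeta K\le K+\zeta K=\theta K\le\theta k .$$
So Hare-PSC requires $f(P')$ to contain all of $V\setminus\{b,c\}$ and at least one of $b,c$. By (S1) and (S2),
$$s(P,\{b,c\})=s(P',\{b,c\})=f(P')\cap\{b,c\}\ne\emptyset .$$

*Step 2: The secure endpoint can be assumed to be always on the same side.* Call the tuple $(a,b,c,d;x,x',x'')$ *left* if $b$ is secure in $\{b,c\}$ for the profile (5). Otherwise call it *right*. By Step 1, $c$ is secure in the second case.

Color each set $\{a<b<c<d\}\subseteq V$ by the function that assigns "left" or "right" to each triple $x>x'>x''$. By the choice of $N$, there is a set $H\subseteq V$ of size $3t+3$ whose 4-element subsets all receive the same function. This function is a 2-coloring of the triples from $\{1,\dots,r\}$. By the choice of $r$, it is constant on the triples from some five numbers
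$$x_1>x_2>x_3>x_4>x_5 .$$
We speak of the *left case* or the *right case* according to this constant value.

*Step 3: Security passes along a chain of links.* Take any $u_0<u_1<\dots<u_5$ in $H$. Put $L_i=L(u_{i-1},u_i,x_i)$ and
$$P=P_0+L_1+L_2+L_3+L_4+L_5 .$$
We claim that
$$u_1\in s(P,\{u_1,u_4\})\text{ in the left case},\qquad u_4\in s(P,\{u_1,u_4\})\text{ in the right case}. \tag{6}$$

For $i\in\{2,3,4\}$, the ballots that list $u_{i-1}$ or $u_i$ are exactly those of $L_{i-1}+L_i+L_{i+1}$. By (S1) and Step 2, the set $s(P,\{u_{i-1},u_i\})$ contains $u_{i-1}$ in the left case and $u_i$ in the right case.

Let $X=\{u_1,u_2,u_3,u_4\}$. By the first part of (S3), $s(P,X)$ contains $u_1,u_2,u_3$ in the left case and $u_2,u_3,u_4$ in the right case. In both cases it contains $u_2$ and $u_3$. The second part of (S3), with $X'=\{u_1,u_4\}$, now gives (6).

The middle link $L_3$ lists neither $u_1$ nor $u_4$. So, by (S1), statement (6) holds for every profile of our form in which the ballots listing $u_1$ or $u_4$ are exactly those of $L_1+L_2+L_4+L_5$. In particular, the two ends of the chain need not be connected.

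*Step 4: Copying one end of the chain.* For $u<w<y$ in $H$, define
$$F(u,w,y)=L(u,w,x_1)+L(w,y,x_2),\qquad G(u,w,y)=L(u,w,x_4)+L(w,y,x_5).$$
We call $w$ the *center* of the triple and $u,y$ its *outer candidates*.

Split $H$ into $t+1$ consecutive triples, and add ballots to $P_0$ as follows.

- In the left case, add $F$ for each of the first $t$ triples and $G$ for the last triple.
- In the right case, add $F$ for the first triple and $G$ for each of the last $t$ triples.

Let $w_1,\dots,w_t$ be the centers of the $t$ triples of the repeated type, and let $w_0$ be the remaining center. Each outer candidate now has at most $2r<\zeta$ first preferences. Add bullet votes until each outer candidate has exactly $\zeta$, and call the result $P^*$.

Fix $j\in\{1,\dots,t\}$. The ballots of $P^*$ that list $w_0$ or $w_j$ are those of one $F$-triple and one later $G$-triple. They therefore have the form $L_1+L_2+L_4+L_5$ from Step 3. The candidate $w_j$ plays the role of $u_1$ in the left case and of $u_4$ in the right case. By (6) and (S2),
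$$w_1,\dots,w_t\in f(P^*).$$

By (4), every center has at most $\zeta-1$ first preferences. Since $t+1=2\zeta$,
$$|P^*|\le K\zeta+2(t+1)\zeta+(t+1)(\zeta-1)=(K+3t+1)\zeta=k\zeta .$$
Hare-PSC therefore forces the election of every candidate with $\zeta$ first preferences. These are the $K$ members of $Z$ and the $2t+2$ outer candidates. Together with $w_1,\dots,w_t$, this gives
$$K+(2t+2)+t=k+1$$
distinct winners, a contradiction.

Every ballot used in this proof lists at most two candidates, and Lemma 4.1 adds only bullet votes. ∎

The proof invokes PSC only for $\ell=1$ and for sets of at most two candidates. The theorem therefore also applies to every proportionality axiom that implies this special case of Hare-PSC.

## 5 The Coalition Flow Rule

We next show that Bullet-IWVB alone is compatible with PSC. In Example 3.4, one winner represented two sets, neither of which contains the other. We prevent this by letting each winner count only for a nested family of sets.

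Let $\mathcal S$ be the family of sets $S$ with $v(S)>0$. A *claim* is a pair $(S,j)$ with $S\in\mathcal S$ and $1\le j\le|S|$. It stands for the demand of $S$ to receive a $j$-th seat. Its *strength* is the D'Hondt quotient $v(S)/j$. For a given $k$, we call a claim *strong* if its strength exceeds $q=|P|/(k+1)$. A committee $W$ satisfies Droop-PSC exactly when
$$|W\cap S|\ge j\qquad\text{for every strong claim }(S,j). \tag{7}$$

We build an acyclic network. It has a node for each candidate, two nodes $S^-$ and $S^+$ for each $S\in\mathcal S$, and a sink $\tau$. There are two kinds of arcs.

- For each claim $(S,j)$, there is a *claim arc* from $S^-$ to $S^+$ with capacity one.
- The *free arcs* have unlimited capacity. They are $c\to\tau$ for every candidate $c$; $c\to S^-$ for $c\in S$; $S^-\to S^+$ and $S^+\to\tau$ for every $S$; and $S^+\to T^-$ for $S\subsetneq T$.

For $W\subseteq C$, a *$W$-flow* is an integral flow to $\tau$ in which each member of $W$ supplies one unit and no other node supplies any. Such a flow always exists, since candidates can send their units directly to $\tau$. A path that starts at $c$ visits only sets that contain $c$. Consequently,
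$$\text{a $W$-flow uses at most $|W\cap S|$ claim arcs of $S$.} \tag{8}$$

We want each claim to take priority over any number of weaker claims. To express this, let $\omega$ be a formal variable, and compare finite sums of terms $\alpha\omega^\sigma$ by their values for all sufficiently large $\omega$. The *reward* of a $W$-flow is
$$\sum_{\text{used claim arcs }(S,j)}\omega^{v(S)/j}\;+\;\sum_{c_i\in W}2^{-i}.$$
Let $\Phi_P(W)$, or simply $\Phi(W)$, be the largest reward of a $W$-flow. All strengths are positive, so the second sum is the constant term of $\Phi(W)$. Hence distinct sets have distinct values.

The *Coalition Flow rule* selects the committee of size $k$ that maximizes $\Phi$.

**Example 5.1.** Consider the profile $P^+$ from Example 3.4. The strongest claim belongs to $\{d\}$, so $d$ is elected. The next two claims belong to $\{a,d\}$ and $\{b,d\}$. No path serves both, so the second winner is $a$ or $b$. The best flow routes $d$ through $\{d\}$ and $\{b,d\}$, and routes $a$ through $\{a\}$ and $\{a,d\}$. The outcome is $\{a,d\}$. On $P$, the best flow serves the claims of strength $11,10,8,7$, and the outcome is $\{a,b\}$. So $a$ keeps her seat when the bullet votes for $d$ are deleted.

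**Proposition 5.2.** *The Coalition Flow rule can be computed in polynomial time.*

*Proof.* Each ballot supports at most $m$ sets, so the network has polynomial size. Let $M$ be the number of claims, and sort the distinct strengths in increasing order. If $\sigma$ is the $\rho$-th strength, replace $\omega^\sigma$ by $(M+2)^\rho$. This preserves all comparisons between rewards, because the terms of lower order sum to less than $M(M+2)^{\rho-1}+1<(M+2)^\rho$.

Add a source with an arc of capacity one and reward $2^{-i}$ to each candidate $c_i$. The winning committee is given by an integral flow of value $k$ with maximum reward. This is a minimum-cost flow problem whose numbers have polynomial length. ∎

The axiomatic properties of the rule rest on an exchange lemma. We write $W-a+b$ for $(W\setminus\{a\})\cup\{b\}$.

**Lemma 5.3.** *Let $W,W'\subseteq C$ with $|W|\le|W'|$, and let $a\in W\setminus W'$. Then there is a candidate $b\in W'\setminus W$ with*
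$$\Phi(W-a+b)+\Phi(W'-b+a)\ge\Phi(W)+\Phi(W').$$

*Proof.* Let $x$ be an optimal $W$-flow and $y$ an optimal $W'$-flow. Build a directed multigraph as follows. For an arc $e$ with $y_e>x_e$, take $y_e-x_e$ copies of $e$. For an arc with $y_e<x_e$, take $x_e-y_e$ reversed copies.

In this graph, out-degree minus in-degree equals $1$ on $W'\setminus W$ and $-1$ on $W\setminus W'$. It equals $|W|-|W'|\le0$ at $\tau$, and it is zero elsewhere.

Let $U$ be the set of nodes from which $a$ can be reached, including $a$. No arc enters $U$, so the degree differences in $U$ have a nonnegative sum. Since $a$ contributes $-1$, the set $U$ contains some $b\in W'\setminus W$.

Take a simple path from $b$ to $a$, and let $\pi$ be its signed incidence vector on the original arcs. On every arc, both $x+\pi$ and $y-\pi$ lie between $x$ and $y$. So they are feasible flows, for $W-a+b$ and $W'-b+a$ respectively. Their rewards add up to $\Phi(W)+\Phi(W')$. ∎

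**Theorem 5.4.** *The Coalition Flow rule satisfies Droop-PSC, ILVB, Bullet-IWVB, and committee monotonicity.*

*Proof.* Let $W$ be the outcome for $P$ and $k$.

*Droop-PSC.* Let $x$ be an optimal $W$-flow. Suppose that (7) fails for a strong claim $(S,j)$. The claims $(S,1),\dots,(S,j)$ are all strong, and by (8), $x$ leaves one of their arcs unused. Since $|W\cap S|<j\le|S|$, there is a candidate $u\in S\setminus W$. Send one more unit from $u$ through this unused arc to $\tau$. This gives a $(W\cup\{u\})$-flow $y$. Let $\Gamma$ be the set of strong claim arcs used by $y$.

Form a residual graph that contains every free arc, together with the reverse of every arc outside $\Gamma$ that carries positive flow in $y$. Let $R$ be the set of nodes reachable from $\tau$ in this graph.

Suppose first that $R$ contains a candidate $w\in W\cup\{u\}$. Pushing one unit along a simple residual path from $\tau$ to $w$ gives a flow for the committee $(W\cup\{u\})\setminus\{w\}$ that still uses all of $\Gamma$. This flow uses every strong claim arc used by $x$ and at least one more. Its reward therefore exceeds $\Phi(W)$, which contradicts the choice of $W$.

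So $R$ contains $\tau$ and no member of $W\cup\{u\}$. No free arc leaves $R$. Every claim arc is parallel to a free arc, so no claim arc leaves $R$ either. Hence exactly $k+1$ units of $y$ enter $R$. They all enter on arcs of $\Gamma$, since otherwise the tail of the entering arc would lie in $R$.

Let $\mathcal A=\{T\in\mathcal S: T^-\notin R,\ T^+\in R\}$. This family is nonempty. It is an antichain, because for members $T\subsetneq T'$ the free arc $T^+\to (T')^-$ would leave $R$. A set $T$ has fewer than $v(T)/q$ strong claims. With (1), we obtain
$$k+1<\sum_{T\in\mathcal A}\frac{v(T)}q\le\frac{|P|}q=k+1,$$
a contradiction.

*ILVB.* Let $P'$ arise by deleting ballots over $C\setminus W$. The network for $P'$ is part of the network for $P$, and no strength increases. So $\Phi_{P'}(U)\le\Phi_P(U)$ for all $U$. A $W$-flow visits only sets that meet $W$, and their support is unchanged. So $\Phi_{P'}(W)=\Phi_P(W)$, and $W$ remains optimal.

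*Bullet-IWVB.* Let $P'$ arise by deleting bullet votes for some $a\in W$, and let $W'$ be the outcome for $P'$. Only the support of $\{a\}$ changes.

The nodes of $\{a\}$ can be reached only from $a$. Any path from $a$ can be made to use the claim arc of $\{a\}$, or to bypass these nodes, without changing its other claim arcs. Thus this claim contributes to $\Phi(U)$ exactly when $a\in U$, and it does not affect the rest of the reward. Hence there is a $\delta\ge0$ such that
$$\Phi_{P'}(U)=\begin{cases}\Phi_P(U)-\delta&\text{if }a\in U,\\ \Phi_P(U)&\text{if }a\notin U.\end{cases}$$

If $a\in W'$, then $W$ and $W'$ both maximize $\Phi_P$ among the committees containing $a$, so $W'=W$.

If $a\notin W'$, take $b$ from Lemma 5.3, applied to $\Phi_P$. Since $\Phi_P(W'-b+a)\le\Phi_P(W)$, we get $\Phi_P(W-a+b)\ge\Phi_P(W')$. Neither of these last two committees contains $a$, so the same inequality holds for $\Phi_{P'}$. Hence $W'=W-a+b$. In both cases, $W\setminus\{a\}\subseteq W'$.

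*Committee monotonicity.* Let $W'$ be the outcome for size $k+1$, and suppose that some $a$ lies in $W\setminus W'$. For every $b\in W'\setminus W$, uniqueness of the maximizers gives $\Phi(W-a+b)<\Phi(W)$ and $\Phi(W'-b+a)<\Phi(W')$. This contradicts Lemma 5.3. ∎

For $k\le2$, a proper subset of the winners has at most one member. Bullet-IWVB then coincides with IWVB.

**Corollary 5.5.** *For $k\le2$, the Coalition Flow rule satisfies Droop-PSC, ILVB, and IWVB.*

## 6 PSC and IWVB\*

It remains to show that IWVB\* alone is also compatible with PSC. For this we let a winner count for every set that contains her. Define
$$\Lambda_P(W)=\sum_{S\in\mathcal S}\ \sum_{j=1}^{|W\cap S|}\omega^{v(S)/j}\;+\;\sum_{c_i\in W}2^{-i}.$$
The *Lexicographic Claims rule* selects the unique committee of size $k$ that maximizes $\Lambda_P$.

**Theorem 6.1.** *The Lexicographic Claims rule satisfies Droop-PSC, ILVB, and IWVB\*.*

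*Proof.* By Theorem 5.4, some committee satisfies (7). Its value includes the term of every strong claim. A committee that violates (7) misses such a term, so it has a smaller value. This proves Droop-PSC.

Let $W$ be the outcome for $P$, and let $P'$ arise by deleting ballots over $C\setminus W$. No support increases, and the support of every set that meets $W$ is unchanged. So $\Lambda_{P'}(W)=\Lambda_P(W)$, while $\Lambda_{P'}(U)\le\Lambda_P(U)$ for all $U$. This proves ILVB.

Finally, let $P'$ arise by deleting ballots over a set $A\subsetneq W$, and suppose that its outcome $W'$ contains $A$. Only subsets of $A$ change their support. For these sets $S$, every committee $U\supseteq A$ has $|U\cap S|=|S|$. Hence $\Lambda_P(U)-\Lambda_{P'}(U)$ is the same for all committees $U\supseteq A$. Both $W$ and $W'$ therefore maximize $\Lambda_P$ among these committees, so $W=W'$. ∎

## 7 Conclusions

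No committee voting rule satisfies both PSC and independence of winning voter blocs for all committee sizes. Under PSC, this criterion consists of Bullet-IWVB and IWVB\*. Either part can be combined with Droop-PSC and independence of losing voter blocs, so a designer has to choose between them.

Two questions remain. First, the constant $k_0$ in Theorem 4.3 comes from two applications of Ramsey's theorem and far exceeds the size of any real committee. We have shown that the axioms are compatible for $k\le2$, and we do not know the answer for $3\le k<k_0$. The cases $k=3$ and $k=4$ are the ones most relevant to Scottish elections. Second, we do not know whether a polynomial-time rule has the properties in Theorem 6.1.
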